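\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\M}{{\cal M}}
\newcommand{\Y}{{\cal Y}}
\newcommand{\der}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hol}{\mathfrak h}
\newcommand{\mm}{\mathfrak m}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\uu}{\mathfrak u}

\begin{document}

\title{RICCI-FLAT ALMOST-K\"AHLER METRICS ADMITTING NO K\"AHLER STRUCTURE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
For every $n\geq 3$ we construct a Ricci-flat metric on $\R^{2n}$ that carries a circle of almost-K\"ahler structures and has holonomy ${\rm SO}(2n)$ on every open set. In dimension four we give a Ricci-flat almost-K\"ahler manifold whose holonomy group is dense in ${\rm SO}(4)$. These metrics admit no K\"ahler structure, which answers a question of Nurowski and Przanowski.
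\end{abstract}

\noindent
1. Let $(\M,g)$ be a Riemannian manifold of dimension $2n$. An almost hermitian structure on it is an orthogonal endomorphism $J$ of $T\M$ with $J^2=-1$. Its fundamental 2-form is $\omega(X,Y)=g(JX,Y)$. The structure is almost-K\"ahler if $\der\omega=0$, and K\"ahler if moreover $J$ is integrable. A K\"ahler structure is parallel, so a metric that admits one has its holonomy group in a conjugate of ${\rm U}(n)$.

Goldberg \cite{Go} conjectured that on a compact Einstein manifold every almost-K\"ahler structure is K\"ahler, and Sekigawa \cite{Se} proved this for non-negative scalar curvature. Nurowski and Przanowski \cite{NP} showed that compactness cannot be dropped. Their theorem states that the Ricci-flat metric which, in suitable coordinates, reads
\begin{equation}\label{eq:np}
x(\der x^2+\der y^2)+x\,\der p^2+\frac1x(\der q+y\,\der p)^2,\qquad x>0,
\end{equation}
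has a circle of almost-K\"ahler non-K\"ahler structures. The metric itself is still K\"ahler, for a structure of the opposite orientation. This led them to the following problem \cite[paragraph 6]{NP}.

\medskip\noindent
{\bf Question of Nurowski and Przanowski}\\
{\it Can a Ricci-flat metric have an almost-K\"ahler structure without having any K\"ahler structure?}

\medskip
The example (\ref{eq:np}) was generalized by Tod (see \cite{Ar}) and by Apostolov, Calderbank and Gauduchon \cite{ACG}. All these metrics are locally hyperk\"ahler. In dimensions $2n\geq6$ there are complete Einstein almost-K\"ahler non-K\"ahler manifolds, due to Alekseevsky and to Apostolov, Dr\u aghici and Moroianu (see \cite{ADM}), but their scalar curvature is negative. We refer to \cite{AD} for a survey and to \cite{Gh} for recent integrability theorems on noncompact 4-manifolds. We know of no answer to the question in the literature.

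Here we answer it affirmatively in every dimension $2n\geq4$. The main result is Theorem 1 of paragraph 4. For each $n\geq3$ it produces, from a minimal surface in hyperbolic 3-space, a Ricci-flat metric with a circle of almost-K\"ahler structures and with holonomy ${\rm SO}(2n)$ on every open set. Such a metric is not K\"ahler even locally. Explicit examples on $\R^{2n}$ are given in paragraph 5.

Dimension four is treated in paragraphs 6 and 7. Theorem 2 gives a Ricci-flat almost-K\"ahler 4-manifold with no K\"ahler structure on any finite cover. Theorem 3 gives a Ricci-flat almost-K\"ahler structure that differs, even locally, from those of \cite{NP,Ar,ACG}. Both metrics are locally hyperk\"ahler, so the \emph{local} form of the question is left open in dimension four, and only there.

\bigskip\noindent
2. We use the convention $R(Z,Z')=[\nabla_Z,\nabla_{Z'}]-\nabla_{[Z,Z']}$. For tangent vectors $a,b$ we write $a\wedge b$ for the skew endomorphism $c\mapsto\langle a,c\rangle b-\langle b,c\rangle a$.

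For a point $o\in\M$ let $\hol_o\subset\so(T_o\M)$ be the span of the endomorphisms $(\nabla^kR)(Z_1,\dots,Z_{k+2})$, where $k\geq0$ and $Z_i\in T_o\M$. This is the infinitesimal holonomy algebra. It is a Lie subalgebra of the holonomy algebra of every connected open neighbourhood of $o$ \cite[II.10 and III.9]{KN}. The following observation goes back to Kostant \cite{Ko}.

\begin{lemma}\label{l:killing}
If $K$ is a Killing field, then $(\nabla K)_o$ normalizes $\hol_o$.
\end{lemma}

\begin{proof}
Put $A=\nabla K$ and $T=\nabla^kR$. The equation ${\cal L}_KT=0$ reads
$$
[A,T(Z_1,\dots,Z_{k+2})]=(\nabla_KT)(Z_1,\dots,Z_{k+2})+\sum_iT(Z_1,\dots,AZ_i,\dots,Z_{k+2}).
$$
At $o$ the right-hand side lies in $\hol_o$.
\end{proof}

Let $D$ be a domain in the $(x,y)$-plane and $\nu$ a smooth function on $D$. Let $H$ be a smooth map from $D$ to the positive definite symmetric matrices of size $2n-2$ and determinant one. On $D\times\R^{2n-2}$ consider the metric
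\begin{equation}\label{eq:g}
g=\e^{2\nu}(\der x^2+\der y^2)+\sum_{a,b}H_{ab}\,\der t_a\der t_b .
\end{equation}
In paragraphs 2--5 the letters $X,Y$ denote vector fields on $D$, called horizontal. The letters $U,W,W'$ denote constant vector fields on $\R^{2n-2}$, called vertical; they are Killing fields of $g$. Put $e_1=\e^{-\nu}\partial_x$, $e_2=\e^{-\nu}\partial_y$ and
$$
S_X=\tfrac12H^{-1}X(H),\qquad S_j=S_{e_j},\qquad P=S_{\partial_x},\qquad Q=S_{\partial_y}.
$$
Each $S_X$ is trace-free and self-adjoint with respect to $H$. By the Koszul formula, $\nabla_XY$ is given by the Levi-Civita connection of $\e^{2\nu}(\der x^2+\der y^2)$, and
\begin{equation}\label{eq:conn}
\nabla_XU=\nabla_UX=S_XU,\qquad \nabla_WU=-\sum_j\langle S_jU,W\rangle e_j .
\end{equation}
A matrix function $B$ on $D$, regarded as an endomorphism of the vertical bundle, thus has covariant derivative $\nabla_XB=X(B)+[S_X,B]$. Write $(\nabla_XS)_Y=\nabla_X(S_Y)-S_{\nabla_XY}$. From (\ref{eq:conn}) we get
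\begin{align}
R(X,Y)U&=-[S_X,S_Y]U,\label{eq:r1}\\
R(X,U)Y&=\big((\nabla_XS)_Y+S_YS_X\big)U,\label{eq:r2}\\
R(U,W)W'&=\sum_j\big(\langle S_jU,W'\rangle S_jW-\langle S_jW,W'\rangle S_jU\big).\label{eq:r3}
\end{align}
The maps $t\mapsto 2t^0-t$ are isometries. Hence every curvature component with an odd number of vertical arguments is zero.

The next lemma is the usual Kaluza--Klein reduction of the Einstein equations to a harmonic map. For earlier uses of such metrics see \cite{GSVY,Gu}.

\begin{lemma}\label{l:ricci}
The metric {\rm(\ref{eq:g})} is Ricci-flat if and only if
\begin{equation}\label{eq:rf}
P_x+Q_y=0,\qquad \tr PQ=0,\qquad \tr P^2=\tr Q^2=-(\nu_{xx}+\nu_{yy}).
\end{equation}
\end{lemma}

\begin{proof}
Let $\kappa=-\e^{-2\nu}(\nu_{xx}+\nu_{yy})$ be the Gauss curvature of $D$. We have ${\rm Ric}(X,U)=0$. Taking traces in (\ref{eq:r2}) and (\ref{eq:r3}) and using $\tr S_X=0$, we find
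\begin{align*}
{\rm Ric}(X,Y)&=\kappa\langle X,Y\rangle-\tr S_XS_Y,\\
{\rm Ric}(U,W)&=-\sum_j\langle(\nabla_{e_j}S)_{e_j}U,W\rangle=-\e^{-2\nu}\langle(P_x+Q_y)U,W\rangle .
\end{align*}
The last equality holds because $\nabla_{\partial_x}\partial_x+\nabla_{\partial_y}\partial_y=0$.
\end{proof}

\bigskip\noindent
3. We now give a criterion for (\ref{eq:g}) to have full holonomy.

\begin{lemma}\label{l:hol}
Let $n\geq3$. Assume that $P$ is invertible and that $Q=IP$, where $I$ is a field on $D$ of $H$-orthogonal complex structures of $\R^{2n-2}$. Then $\hol_o=\so(2n)$ at every point $o$ where $\nabla_XI\neq0$ for some horizontal $X$.
\end{lemma}

\begin{proof}
Extend $I$ to the whole tangent space by $Ie_1=e_2$, $Ie_2=-e_1$. Then $S_{IY}=IS_Y$ for all horizontal $Y$. At $o$ we have the splitting
$$
\so(2n)=\uu(n)\oplus\mm
$$
into the elements that commute and those that anticommute with $I$. The $\mm$-component of $a\wedge b$ is $\frac12(a\wedge b-Ia\wedge Ib)$. With the complex structure $A\mapsto IA$, the space $\mm$ is the irreducible complex $\su(n)$-module $\Lambda^2\C^n$.

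First we show that $\hol_o$ respects this splitting. By (\ref{eq:conn}) the Killing field $U$ satisfies
\begin{equation}\label{eq:nablaU}
\nabla U=e_1\wedge v+Ie_1\wedge Iv,\qquad v=S_1U .
\end{equation}
On $T_o\M=\C e_1\oplus\C^{n-1}$ this is the complex matrix
$\left(\begin{smallmatrix}0&-v^*\\ v&0\end{smallmatrix}\right)$.
Since $S_1$ is invertible, $v$ is an arbitrary vector of $\C^{n-1}$, and these matrices generate $\su(n)$. By Lemma \ref{l:killing}, $\hol_o$ is a real $\su(n)$-submodule of $\so(2n)$. The irreducible constituents of $\uu(n)\otimes\C$ have dimensions $1$ and $n^2-1$. Those of $\mm\otimes_{\R}\C$ have dimension $n(n-1)/2$, which is neither of these for $n\geq3$. Therefore $\hol_o$ contains the $\mm$-component of each of its elements.

Next we find such components. The endomorphism $R(X,U)$ interchanges the horizontal and vertical spaces, so (\ref{eq:r2}) gives
$$
R(X,U)=e_1\wedge B_1U+e_2\wedge B_2U,\qquad B_j=(\nabla_XS)_{e_j}+S_jS_X .
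$$
The rotation $I$ of $TD$ is parallel on $D$. Differentiating $S_{IY}=IS_Y$ therefore gives $B_2=IB_1+(\nabla_XI)S_1$. Since $e_1\wedge B_1U+Ie_1\wedge IB_1U$ lies in $\uu(n)$, the $\mm$-component of $R(X,U)$ is
$$
\mu(w)=\tfrac12(e_2\wedge w+e_1\wedge Iw),\qquad w=(\nabla_XI)S_1U .
$$
As $U$ varies, $w$ runs over the image of $\nabla_XI$. This image is non-zero by assumption, and it is $I$-invariant because $\nabla_XI$ anticommutes with $I$. The map $\mu$ is injective and $I\mu(w)=\mu(Iw)$. Thus $\hol_o$ contains a non-zero complex subspace of $\mm$.

The $\su(n)$-module generated by this subspace is again complex, so it is all of $\mm$. Hence $\hol_o$ contains $\mm+[\mm,\mm]$. This is a non-zero ideal of $\so(2n)$, which is simple for $n\geq3$.
\end{proof}

\bigskip\noindent
4. It remains to choose $H$. As in \cite[paragraph 3]{NP}, we use the fact that a hermitian metric of determinant one on $\C^2$ is compatible with all the forms ${\rm Re}(\e^{i\phi}\der z_1\wedge\der z_2)$. In our case $\C^2$ will be a factor of the fibre in (\ref{eq:g}). Such a metric can be written as
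\begin{equation}\label{eq:mn}
|M|^2+|N|^2,\qquad M=\ell^{-1/2}(\der z_1+h\,\der z_2),\qquad N=\ell^{1/2}\der z_2,
\end{equation}
with $h\in\C$ and $\ell>0$. Its matrix is
$$
G=\frac1\ell\begin{pmatrix}1&h\\ \bar h&|h|^2+\ell^2\end{pmatrix},
\qquad\mbox{and}\qquad
\tfrac12\tr_{\C}(G^{-1}\der G)^2=\frac{|\der h|^2+\der\ell^2}{\ell^2}.
$$
So these matrices form the hyperbolic space ${\bf H}^3$, with upper half-space coordinates $(h,\ell)$.

The map $\dot G\mapsto\frac12G^{-1}\dot G$ identifies $T_G{\bf H}^3$ with the trace-free $G$-self-adjoint endomorphisms of $\C^2$. The hyperbolic scalar product becomes $2\tr_{\C}AB$, which is the real trace of $AB$ on $\R^4$. The Levi-Civita connection becomes $\der A+[\frac12G^{-1}\der G,A]$; indeed this connection is metric, and it is torsion-free by the Maurer--Cartan equation. Along a map $D\to{\bf H}^3$ it is the connection on matrix functions from paragraph 2.

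Let $(h,\ell):D\to{\bf H}^3$ be a conformal minimal immersion, with induced metric $\lambda^2(\der x^2+\der y^2)$. The matrices $P=\frac12G^{-1}G_x$ and $Q=\frac12G^{-1}G_y$ are its coordinate tangent vectors. The immersion is harmonic and conformal, so
\begin{equation}\label{eq:block}
P_x+Q_y=0,\qquad\tr_{\R}PQ=0,\qquad\tr_{\R}P^2=\tr_{\R}Q^2=\lambda^2 .
\end{equation}
Trace-free $2\times2$ matrices satisfy $AB+BA=(\tr_{\C}AB)\,{\rm id}$. Hence $PQ=-QP$ and $P^2=Q^2=\frac14\lambda^2\,{\rm id}$. It follows that $I=QP^{-1}$ is trace-free and skew-adjoint, that $I^2=-1$, and that $I$ anticommutes with $P$ and $Q$. This means that $\frac i2I$ is a unit normal field of the immersion. By the Weingarten formula,
\begin{equation}\label{eq:wein}
\mbox{$\nabla I$ vanishes exactly where the second fundamental form does.}
\end{equation}

Suppose that $D$ lies in the half-plane $x>0$. Then the same computation applies to the totally geodesic immersion $h=y$, $\ell=x$, for which $\lambda=1/x$. Its matrix $G$ is real, and on $\R^2$ it defines the metric
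\begin{equation}\label{eq:npblock}
x\,\der p^2+\frac1x(\der q+y\,\der p)^2
\end{equation}
that appears in (\ref{eq:np}). Real traces on $\R^2$ are half of those on $\C^2$. So this block satisfies (\ref{eq:block}) with $1/(2x^2)$ in place of $\lambda^2$. Its matrix $P$ is invertible, and $QP^{-1}$ is again an orthogonal complex structure.

Combining the two kinds of blocks gives our main result.

\begin{theorem}
Let $n\geq3$ and let $D$ be a domain in the half-plane $x>0$. Let $(h,\ell):D\to{\bf H}^3$ be a conformal minimal immersion that is not totally geodesic, with induced metric $\lambda^2(\der x^2+\der y^2)$. Let $u$ be a solution of $u_{xx}+u_{yy}=-\lambda^2$. Then the metric
\begin{align*}
g={}&x^{n-3}\e^{2u}(\der x^2+\der y^2)+\frac1\ell|\der z_1+h\,\der z_2|^2+\ell\,|\der z_2|^2\\
&+\sum_{j=1}^{n-3}\Big(x\,\der p_j^2+\frac1x(\der q_j+y\,\der p_j)^2\Big)
\end{align*}
on $\M=D\times\C^2\times\R^{2n-6}$ has the following properties.
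\begin{itemize}
\item[{\bf i)}] It is Ricci-flat.
\item[{\bf ii)}] Every non-empty connected open subset of $\M$ has holonomy group ${\rm SO}(2n)$. In particular, no such subset admits a K\"ahler structure.
\item[{\bf iii)}] It admits a circle of almost-K\"ahler non-K\"ahler structures, with fundamental 2-forms
$$
\omega_\phi=x^{n-3}\e^{2u}\der x\wedge\der y+{\rm Re}(\e^{i\phi}\der z_1\wedge\der z_2)+\sum_{j=1}^{n-3}\der q_j\wedge\der p_j,\qquad 0\leq\phi<2\pi .
$$
\end{itemize}
\end{theorem}

\begin{proof}
The metric has the form (\ref{eq:g}). The matrix $H$ consists of one block (\ref{eq:mn}) and $n-3$ blocks (\ref{eq:npblock}), and $\nu=u+\frac{n-3}2\log x$. Adding the contributions of the blocks, we get $P_x+Q_y=0$, $\tr PQ=0$ and
$$
\tr P^2=\tr Q^2=\lambda^2+\frac{n-3}{2x^2}=-(\nu_{xx}+\nu_{yy}).
$$
So i) follows from Lemma \ref{l:ricci}.

On every block $P$ is invertible and $I=QP^{-1}$ is an orthogonal complex structure. The second fundamental form of a minimal surface in ${\bf H}^3$ is the real part of a holomorphic quadratic differential. For our surface it is not identically zero, so its zeros are isolated. By (\ref{eq:wein}) and Lemma \ref{l:hol}, $\hol_o=\so(2n)$ for a dense set of points $o\in\M$. Since $\M$ is orientable, this proves ii).

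Write $\e^{i\phi}M=a_1+ia_2$ and $N=a_3+ia_4$ with real 1-forms $a_k$. These are orthonormal, and
$$
{\rm Re}(\e^{i\phi}\der z_1\wedge\der z_2)={\rm Re}(\e^{i\phi}M\wedge N)=a_1\wedge a_3+a_4\wedge a_2 .
$$
The other terms of $\omega_\phi$ are area forms of the remaining two-dimensional blocks of $g$. Hence $\omega_\phi$ is the fundamental form of an almost hermitian structure. It is closed because $u$ depends only on $x$ and $y$. By ii) the structure is not integrable on any open set.
\end{proof}

\bigskip\noindent
5. The data in Theorem 1 can be chosen explicitly, and so that $\M\cong\R^{2n}$. Consider the hyperbolic helicoid
$$
h=\e^{(1+i)y}\tanh s,\qquad \ell=\frac{\e^y}{\cosh s},\qquad (s,y)\in\R^2 .
$$
Its induced metric is $\der s^2+\cosh2s\,\der y^2$. The Gauss curvature equals $-1-(\cosh2s)^{-2}$, so the surface is not totally geodesic.

To see that it is minimal, note that the half-turn $(h,\ell)\mapsto(\bar h,\ell)/(|h|^2+\ell^2)$ acts on it by $y\mapsto-y$. The half-turn fixes the curve $y=0$ and reverses the normal there, so the mean curvature vanishes along this curve. The isometries $(h,\ell)\mapsto(\e^{(1+i)c}h,\e^c\ell)$ act by $y\mapsto y+c$, so it vanishes everywhere.

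Put
$$
x=\int_{-\infty}^s\frac{\der a}{\sqrt{\cosh2a}},\qquad
u=-\int_0^s\frac{1}{\sqrt{\cosh2a}}\int_0^a\sqrt{\cosh2b}\;\der b\,\der a .
$$
Then $(x,y)$ are conformal coordinates ranging over a strip $D=\{0<x<L\}$. We have $\lambda^2=\cosh2s$ and $u_{xx}=-\lambda^2$. Theorem 1 now gives a metric on $\R^{2n}$ for every $n\geq3$.

\medskip
If one does not ask for a circle of structures, there is a simpler example on $\R^6$:
\begin{align*}
g&=\e^{-x^2-y^2}(\der x^2+\der y^2)+\e^{2x}\der t_1^2+\e^{-2x}\der t_2^2+\e^{2y}\der t_3^2+\e^{-2y}\der t_4^2,\\
\omega&=\e^{-x^2-y^2}\der x\wedge\der y+\der t_1\wedge\der t_2+\der t_3\wedge\der t_4 .
\end{align*}
This pair is clearly almost-K\"ahler. Here $P={\rm diag}(1,-1,0,0)$ and $Q={\rm diag}(0,0,1,-1)$, so $g$ is Ricci-flat by Lemma \ref{l:ricci}. By (\ref{eq:r1}) and $\kappa>0$, the endomorphism $R(e_1,e_2)$ is a non-zero multiple of $e_1\wedge e_2$. Together with Lemma \ref{l:killing} this shows that $\hol_o$ is normalized by
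$$
e_1\wedge e_2,\quad e_1\wedge\partial_{t_1},\quad e_1\wedge\partial_{t_2},\quad e_2\wedge\partial_{t_3},\quad e_2\wedge\partial_{t_4}.
$$
These elements generate $\so(6)$. Thus $\hol_o$ is a non-zero ideal, and $\hol_o=\so(6)$ at every point.

\bigskip\noindent
6. We turn to dimension four and recall the Gibbons--Hawking construction \cite{GH}. Let $(\Y,k)$ be an oriented flat 3-manifold. Let $V>0$ be a harmonic function on $\Y$ such that $*\der V=\der\gamma$ for a 1-form $\gamma$. On $\Y\times\R$ put $\theta=\der t+\gamma$ and
\begin{equation}\label{eq:gh}
g=Vk+V^{-1}\theta^2 .
\end{equation}
This metric is Ricci-flat. For every local parallel 1-form $\xi$ on $\Y$ the 2-form $\Omega_\xi=V{*\xi}+\xi\wedge\theta$ is parallel. The forms $\Omega_\xi$ span one of the two eigenbundles of the Hodge operator of $g$.

\begin{lemma}\label{l:gh}
Let $\psi$ be a function on $\Y$ such that $|\der\psi|_k=1$ and $V\psi$ is harmonic. Then
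$$
\omega=V{*\der\psi}-\der\psi\wedge\theta
$$
is the fundamental form of an almost-K\"ahler structure for {\rm(\ref{eq:gh})}. Its Nijenhuis tensor is non-zero wherever $\der V\wedge\der\psi\neq0$.
\end{lemma}

\begin{proof}
Let $(\der\psi,\varepsilon_1,\varepsilon_2)$ be an oriented orthonormal coframe of $k$. Then $\omega=V\varepsilon_1\wedge\varepsilon_2-\der\psi\wedge\theta$. This is the fundamental form of the almost hermitian structure whose $(1,0)$-forms are spanned by
$$
\varepsilon=\varepsilon_1+i\varepsilon_2,\qquad\eta=V\der\psi-i\theta .
$$
It is closed, since
$$
\der\omega=\big(2\langle\der V,\der\psi\rangle_k+V\Delta\psi\big){\rm vol}_k=\Delta(V\psi)\,{\rm vol}_k=0 .
$$
Writing $\der V=V_0\der\psi+V_1\varepsilon_1+V_2\varepsilon_2$, we find
\begin{equation}\label{eq:deta}
\der\eta=(V_1+iV_2)\,\bar\varepsilon\wedge\der\psi-iV_0\,\varepsilon_1\wedge\varepsilon_2 .
\end{equation}
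Its $(0,2)$-part is non-zero where $V_1+iV_2\neq0$.
\end{proof}

The examples of Tod, which include (\ref{eq:np}), arise when the level sets of $\psi$ are parallel planes. Those of Apostolov, Calderbank and Gauduchon \cite{ACG} arise when they are concentric spheres. The metric in the next theorem is locally of the second kind. What is new is the choice of a flat manifold $\Y$ with large holonomy.

\begin{theorem}
Let $\Sigma$ be an open disc with two points removed. The 4-manifold $\Sigma\times\R^2$ carries a Ricci-flat metric with a nowhere integrable almost-K\"ahler structure, such that the holonomy group of every connected finite cover is dense in ${\rm SO}(4)$. Consequently this metric admits no K\"ahler structure, and neither does its lift to any finite cover.
\end{theorem}

\begin{proof}
Take a convex geodesic triangle on the unit sphere in $\R^3$, with vertices $v_1,v_2,v_3$, whose angles $\alpha_1,\alpha_2$ at $v_1,v_2$ are irrational multiples of $\pi$. Its double is a surface of curvature one with three cone points, conformal to the Riemann sphere. Remove a small closed round disc about $v_3$, disjoint from the side $v_1v_2$. What is left is conformal to the unit disc $|\zeta|<1$. Let $\Sigma$ be the complement of $v_1,v_2$ in it, with its metric $k_\Sigma$ of curvature one. Put
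$$
\Y=(0,\infty)\times\Sigma,\qquad k=\der r^2+r^2k_\Sigma,\qquad V=\frac{1+{\rm Re}\,\zeta}{r},\qquad\psi=r .
$$
The metric $k$ is flat, with Laplacian $\partial_r^2+2r^{-1}\partial_r+r^{-2}\Delta_\Sigma$. So $V$ and $V\psi$ are positive and harmonic. The form $*\der V$ is exact because $H^2(\Y,\R)=0$, and $\der V\wedge\der\psi$ has no zeros. Lemma \ref{l:gh} gives a nowhere integrable almost-K\"ahler structure for the Ricci-flat metric (\ref{eq:gh}) on $\Y\times\R\cong\Sigma\times\R^2$.

Let $\pi:{\rm SO}(4)\to{\rm SO}(3)$ be the action on the span of the forms $\Omega_\xi$. Its kernel is ${\rm SU}(2)$, and it contains the restricted holonomy group of $g$. The metric is not flat: on a flat manifold the harmonic form $\omega$, which has constant length, would be parallel by the Bochner formula. At a point where the curvature operator is non-zero, it is a trace-free symmetric endomorphism of $\su(2)$. It therefore has rank at least two, and its image generates $\su(2)$. So the restricted holonomy group equals $\ker\pi$.

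Since $\Omega_\xi$ is parallel whenever $\xi$ is, $\pi$ maps the holonomy of $g$ along a loop to the holonomy of $k$ along the projected loop. Choose a base point over the side $v_1v_2$, and identify the cone over one copy of the triangle with a region of $\R^3$. For $i=1,2$ take the loop that follows this side towards $v_i$, encircles $v_i$ and returns. Its holonomy for $k$ is the rotation through $\pm2\alpha_i$ about the axis $\R v_i$.

These two rotations have infinite order and different axes. A subgroup of finite index in the fundamental group contains positive powers of both loops. The closure of its image in ${\rm SO}(3)$ thus contains two different circle subgroups, and so equals ${\rm SO}(3)$. The holonomy group of the corresponding cover contains $\ker\pi$ and has dense image under $\pi$. It is therefore dense in ${\rm SO}(4)$, and lies in no conjugate of the closed subgroup ${\rm U}(2)$.
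\end{proof}

\bigskip\noindent
7. The conditions on $V$ and $\psi$ in Lemma \ref{l:gh} say that $Vf(\tau-\psi)$ solves the wave equation, with time $\tau$, for every function $f$. Such solutions are the simple progressive waves of Friedlander \cite{Fr}. He found that their fronts need not be planes or spheres, but can be Dupin cyclides. Taking tori as fronts, we obtain a new local example.

\begin{theorem}
On $\Y=\{0<r<1,\ |a|<\pi,\ |b|<\pi\}$ put $\rho=1+r\cos a$ and
$$
k=\der r^2+r^2\der a^2+\rho^2\der b^2,\qquad V=\frac{\cos(a/2)\cos(b/2)}{\sqrt{r\rho}},\qquad\psi=r .
$$
These data define, by Lemma \ref{l:gh}, a Ricci-flat almost-K\"ahler structure on $\Y\times\R\cong\R^4$ all of whose local holomorphic functions are locally constant. It is not locally isomorphic to any structure of Nurowski--Przanowski, Tod or Apostolov--Calderbank--Gauduchon.
\end{theorem}

\begin{proof}
The metric $k$ is Euclidean, with cylindrical coordinates $\rho$, $b$ and $z=r\sin a$. For any function $F$ we have
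$$
\Delta(\rho^{-1/2}F)=\rho^{-1/2}\big(F_{\rho\rho}+F_{zz}+\rho^{-2}(F_{bb}+\tfrac14F)\big).
$$
The functions $r^{\pm1/2}\cos(a/2)$ are harmonic in the $(\rho,z)$-plane. So $V$ and $rV$ are harmonic, and Lemma \ref{l:gh} applies.

Orient $\Y$ so that $\varepsilon=r\,\der a+i\rho\,\der b$. Modulo $\varepsilon$ we have
$$
\der\varepsilon\equiv\frac12\Big(\frac1r-\frac{\cos a}\rho\Big)\der r\wedge\bar\varepsilon=\frac1{2r\rho}\,\der r\wedge\bar\varepsilon .
$$
Comparing with (\ref{eq:deta}), we see that the $(1,0)$-forms whose differential has no $(0,2)$-part are exactly the multiples of
$$
\chi=\eta+2(\rho V_a+irV_b)\,\varepsilon .
$$
Suppose that a holomorphic function has non-zero differential on an open set. That differential is a multiple of $\chi$, so $\chi\wedge\der\chi=0$ there. We have $\chi(\partial_t)=-i$, and $\der\chi$ is pulled back from $\Y$. Contraction with $\partial_t$ therefore gives $\der\chi=0$. However,
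$$
{\rm Re}\,\chi=V\der r+2r\rho\,(V_a\der a-V_b\der b),
$$
and the coefficient of $\der a\wedge\der b$ in the differential of this form is
$$
-4r\sqrt\rho\;\partial_a\partial_b(\sqrt\rho\,V)=-\sqrt{r\rho}\,\sin(a/2)\sin(b/2).
$$
It does not vanish on any open set, which is a contradiction.

In the earlier examples the level sets of $\psi$ are parallel planes or concentric spheres. There $\varepsilon$ is proportional to the differential of a complex coordinate on the plane or sphere, and this coordinate is a non-constant holomorphic function.
\end{proof}

\bigskip\noindent
8. We end with two limitations. First, the metrics of Theorems 1--3 are incomplete, as is (\ref{eq:np}). Each has a non-constant positive harmonic function, namely $x$ or $V$, and by Yau's theorem \cite{Ya} a complete Ricci-flat manifold has none.

Second, the method of Theorem 1 stops at dimension six. Let $n=2$, and suppose that (\ref{eq:rf}) holds with $P\neq0$. Then $I=QP^{-1}$ is an orthogonal complex structure on a bundle of rank two, so $\nabla_XI=0$. Extend $I$ as in the proof of Lemma \ref{l:hol}. By (\ref{eq:nablaU}) we have $\nabla_UI=[\nabla U,I]=0$, so the metric is K\"ahler. We do not know whether a Ricci-flat almost-K\"ahler 4-manifold can have restricted holonomy ${\rm SO}(4)$, that is, whether both halves of its Weyl tensor can be non-zero.

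\end{document}
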